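\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mi}{\mathsf{M}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}

\title{Localization region detection with provably correct directionality and wave type estimation in cold and thermalized hexagonal crystal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identification of discrete breathers from a single snapshot of a two-dimensional hexagonal crystal lattice is considered. The existing method of Kozirevs and Baj\=ars estimates the breather direction with an empirical accuracy above $0.99$, and leaves open both the distinction between stationary and traveling breathers and detection in a thermalized lattice. Here, a local algorithm is proposed that needs no training and is based on the mirror and inversion symmetry defects of a localization region. For the nonlinear Verlet dynamics in a cell sharing the mirror symmetry of the wave, and for almost every excitation amplitude, it is proved that the direction, the main layer and the type of a detected breather are identified without error at every time step. Explicit error bounds are derived for waves added to a thermal background. Furthermore, for a lattice of $N$ particles at temperature $T\to0$, the energy $T\ln N$ is shown to be a sharp threshold: the algorithm locates any wave above it, while no method can locate a wave below it. All results are analytical.
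\end{abstract}

\section{Introduction}

\emph{Discrete breathers} (DBs) are spatially localized oscillations of nonlinear lattices~\cite{flach}. Stationary DBs are known to exist under general assumptions~\cite{mackay}, whereas traveling DBs are mostly studied by simulation. In hexagonal models of muscovite mica, they propagate along crystallographic lines and keep most of their energy on one layer of particles~\cite{marin,bel}. Such simulations produce large amounts of data, which makes automatic identification of DBs desirable.

Several data-driven methods have been developed for this purpose. Support Vector Machine classifiers with a sliding window were used in one dimension in~\cite{bk}, and Convolutional Neural Networks acting on time evolution images were used in~\cite{dogkas}. The closest work is that of Kozirevs and Baj\=ars~\cite{kb}, where localization regions of the two-dimensional hexagonal lattice are detected and segmented, and their direction is estimated from the energy density. An accuracy above $0.99$ was measured there in four single-DB simulations, after training the classifiers and tuning a parameter. Two problems were left open: classification into phonons, stationary DBs and traveling DBs, and detection in a thermalized lattice. DBs in thermal backgrounds have been studied numerically by cooling~\cite{ef}, by persistence times~\cite{farago} and by the participation number~\cite{abf}. These techniques follow the lattice in time and do not come with error bounds.

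In this work, the direction estimate of~\cite{kb} is replaced by one with a proof of correctness, and both open problems are addressed in the same nonlinear model. Theorem~\ref{th:exact} gives accuracy exactly one for the direction, the main layer and the wave type, with no limit on the simulation time. Theorem~\ref{th:finite} gives explicit error probabilities at positive temperature, Theorem~\ref{th:dyn} treats the evolution of a thermalized lattice, and Theorem~\ref{th:sharp} shows that the detection threshold cannot be improved by any method.

Some of the ingredients are known. The mirror symmetry of DBs in this model was observed in~\cite{bel}, and the preservation of symmetry by lattice dynamics is standard, see, e.g.,~\cite{chechin}. Symmetry defects are used to find static crystal defects~\cite{kelchner} and to compare molecular shapes~\cite{zab}. What has to be proved here is that no \emph{wrong} symmetry ever appears, even locally. Logarithmic thresholds for sliding window statistics are classical in Gaussian noise~\cite{adh} and are also known for Ising models~\cite{bmr}. The new step here is a bound with the sharp exponent for the local energy of the nonconvex and singular lattice Hamiltonian, uniform in the lattice size.

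The model is recalled in Section~\ref{sec:model}. The wave data and the algorithm are described in Section~\ref{sec:data}. Exact classification in the cold lattice is established in Section~\ref{sec:exact}, and perturbed and thermalized lattices are studied in Section~\ref{sec:thermal}. Section~\ref{sec:concl} contains conclusions and limitations. The thermal fluctuation bound is proved in Appendix~\ref{ap}.

\section{Mathematical model}\label{sec:model}

Particles are labeled by their equilibrium positions $n$ in the lattice $\Lambda$ generated by $\ee=(1,0)^T$ and $(1/2,\sqrt3/2)^T$. The six unit vectors of $\Lambda$ are denoted by $\bb$, and a line of sites parallel to one of them is called a \emph{layer}. Distances between sites are counted in bonds, so that sites differing by $(\xi,\eta)^T$ are at distance
\begin{equation}\label{eq:dist}
\max\bigl(|\xi|+|\eta|/\sqrt3,\ 2|\eta|/\sqrt3\bigr).
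\end{equation}
The hexagon of sites within distance $j$ of $n$ is $B_j(n)$.

A state consists of displacements $u_n\in\mathbb{R}^2$ and momenta $p_n\in\mathbb{R}^2$. It is either periodic, with $N$ particles per cell, or finitely supported on the infinite lattice. In both cases it is regarded as a function on all of $\Lambda$. Up to an additive constant, the Hamiltonian of~\cite{kb} is $H=\sum_nE_n$, summed over one cell in the periodic case, where
\[
E_n=\frac12|p_n|^2+U(u_n)+\frac12\sum_{\bb}W(|\bb+u_{n+\bb}-u_n|),\qquad W(r)=\varepsilon(r^{-6}-1)^2,
\]
\[
U(\xi,\eta)=\frac29\Bigl(3-\cos\frac{4\pi\eta}{\sqrt3}-\cos2\pi\Bigl(\xi-\frac{\eta}{\sqrt3}\Bigr)-\cos2\pi\Bigl(\xi+\frac{\eta}{\sqrt3}\Bigr)\Bigr).
\]
All terms are nonnegative. With $F=-\nabla_uH$, the simulation data is produced by the Verlet method~\cite{hlw}:
\begin{equation}\label{eq:verlet}
p^{k+1/2}=p^k+\tfrac\tau2F(u^k),\qquad u^{k+1}=u^k+\tau p^{k+1/2},\qquad p^{k+1}=p^{k+1/2}+\tfrac\tau2F(u^{k+1}).
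\end{equation}
Exact arithmetic is assumed. The parameters $\varepsilon$ and $\tau$ are arbitrary positive rational numbers, for instance $\varepsilon=0.05$ and $\tau=0.01$ as in~\cite{kb}.

An isometry $\mathsf{G}$ of $\Lambda$ with linear part $G$ acts on vector fields by $(\mathsf{G}u)_n=Gu_{\mathsf{G}^{-1}n}$. This action is orthogonal and commutes with~\eqref{eq:verlet}, because $U$ has hexagonal symmetry and $W$ depends only on distances. Two kinds of involutions are used: the mirror reflection $\Mi_\ell$ in a layer $\ell$, and the inversion $(\In_cu)_n=-u_{2c-n}$ in a bond midpoint $c$.

\section{Wave data and localization region analysis}\label{sec:data}

As in~\cite{kb}, a DB is excited from $u^0=0$ by the momenta $p^0=\gamma v$. The field $v$ is supported on consecutive particles of a layer $\ell_0$, called the \emph{main layer}, is parallel to $\ell_0$, and has the values
\begin{equation}\label{eq:patterns}
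(-1,2,-2,1)\quad\text{(stationary)}\qquad\text{or}\qquad(-1,2,-1)\quad\text{(traveling)}.
\end{equation}
The \emph{type} of a DB means the pattern that generated it. Phonon data is obtained from random initial conditions with a probability density, such as the uniform one in~\cite{kb}.

Let $\mathcal{C}$ be the Voronoi hexagon of the origin in $\Lambda$. A \emph{thermalized} lattice is a periodic state drawn from the probability measure $\mu_T$ with density proportional to $e^{-H/T}$ on the set where all $u_n\in\mathcal{C}$, i.e., where each particle is in its own potential well.

For a snapshot, let $z_n=(p_n,\omega u_n)\in\mathbb{R}^4$ with a fixed weight $\omega\ge0$, and let $\|z\|_{\mathcal{A}}^2=\sum_{n\in\mathcal{A}}|z_n|^2$. For a set $\R$ and a layer $\ell$, let $\R_\ell$ consist of $\R$ and of all sites where $\ell$ is crossed by a nonparallel layer meeting $\R$. The proposed method is Algorithm~\ref{alg}. Its first two steps follow the sliding window and segmentation scheme of~\cite{kb}, with an energy threshold in place of the trained classifier. The last two steps can also be applied to the regions found in~\cite{kb}.

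\begin{algorithm}[ht]
\caption{Region detection with directionality and type estimation}\label{alg}
Parameters: window radius $N_d$, threshold $h>0$, tolerances $\sigma_1,\sigma_2\ge0$.
\begin{enumerate}
\item Compute $Q_n=\sum_{m\in B_{N_d}(n)}E_m$ and $\mathcal{G}=\{n: Q_n\ge h\}$.
\item Split $\mathcal{G}$ into connected components, called regions. Label unbounded regions \emph{unstructured}.
\item For each remaining region $\R$ and each layer $\ell$ meeting it, compute
\[
D(\ell)=\|z-\Mi_\ell z\|_{\R_\ell}.
\]
If $\min_\ell D(\ell)>\sigma_1$, label $\R$ \emph{unstructured}. Otherwise, return a minimizer $\hat\ell$ as the main layer, which also gives the direction, and go to Step 4.
\item With $c$ ranging over the midpoints of the bonds of $\hat\ell$ that have an end in $\R$, compute
\[
\tilde D=\min_c\|z-\In_cz\|_{\R\cap\hat\ell}.
\]
Label $\R$ \emph{stationary} if $\tilde D\le\sigma_2$, and \emph{traveling} otherwise.
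\end{enumerate}
\end{algorithm}

\section{Exact classification in the cold lattice}\label{sec:exact}

In this section, $\ell_0$ is the horizontal axis, and one of the following domains is used, each with a size parameter $w$:
\begin{itemize}
\item[(a)] the rectangular cell of~\cite{kb} with $N_y$ rows of $L=N_x$ particles, and $w=N_y/2$;
\item[(b)] the rhombic cell with period lattice $L\Lambda$, and $w=L/4$;
\item[(c)] the infinite lattice, and $w=\infty$.
\end{itemize}
Here, $L,N_y\ge6$ are even. In cases (b) and (c), all three crystallographic directions are covered by rotation. A finite set $\R$ is called \emph{admissible} at step $k$ if its diameter is less than $w$ and it contains a particle $n\in\ell_0$ with $p_n^k\neq0$. For the $64\times32$ cell of~\cite{kb}, $w=16$, while the traveling DB reported in~\cite{bel} is seven to eight particles long.

\begin{theorem}\label{th:exact}
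Let $u^0=0$ and $p^0=\sum_{i=1}^r\gamma_iv^i$, where the $v^i$ are patterns~\eqref{eq:patterns} placed on $\ell_0$. For all $\gamma\in\mathbb{R}^r$ outside a set of measure zero, which is countable if $r=1$, the trajectory is defined for all $k\ge0$, and the following holds for every $k$ and every set $\R$ admissible at step $k$.
\begin{itemize}
\item[(i)] $D(\ell_0)=0$, and $D(\ell)>0$ for every other layer $\ell$ meeting $\R$.
\item[(ii)] For a single traveling pattern, $\tilde D>0$. For a single stationary pattern, $\tilde D=0$ whenever $\R$ contains one of its two central particles.
\end{itemize}
For phonon data, with probability one, $D(\ell)>0$ for all $k$, all finite $\R$ and all $\ell$ meeting $\R$.
\end{theorem}

Hence, with $\sigma_1=\sigma_2=0$ and amplitudes drawn from any continuous distribution, Algorithm~\ref{alg} almost surely makes no error on such regions in the three-class problem, in the direction or in the main layer. The case $r=2$ includes head-to-head collisions, before, during and after the impact.

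\subsection{Nonvanishing of the momenta}

Let $(Av)_n=\sum_{\bb}\bb\bb^Tv_{n+\bb}$. The first lemma reduces statements about the nonlinear trajectory to statements about powers of $A$.

\begin{lemma}\label{lem:nonzero}
Let $f$ be a linear combination of finitely many momentum components with real algebraic coefficients. If $f(A^jv^i)\ne0$ for some $i$ and some $j\le k$, then $p^k$ is defined and $f(p^k)\neq0$ for all $\gamma$ outside a set of measure zero, which is countable if $r=1$.
\end{lemma}

\begin{proof}
Since $\nabla^2U(0)=\frac{16\pi^2}{9}I$, $W''(1)=72\varepsilon$ and $\sum_{\bb}\bb\bb^T=3I$,
\[
X:=I+\tfrac{\tau^2}{2}F'(0)=\chi I+\lambda A,\qquad \chi=1-\tau^2\bigl(\tfrac{8\pi^2}{9}+108\varepsilon\bigr),\quad\lambda=36\varepsilon\tau^2 .
\]
The linearization of~\eqref{eq:verlet} with $u^0=0$ satisfies $p^1=Xp^0$ and $p^{k+1}=2Xp^k-p^{k-1}$. Its solution is $P_k(X)p^0$, where $P_k$ is the Chebyshev polynomial of the first kind. By Taylor's formula,
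\begin{equation}\label{eq:taylor}
\frac{\partial f(p^k)}{\partial\gamma_i}\Big|_{\gamma=0}=\sum_{l=0}^k\frac{\lambda^l f(A^lv^i)}{l!}\,P_k^{(l)}(\chi).
\end{equation}
The polynomials $P_k^{(l)}$ have integer coefficients and distinct degrees. Their coefficients in~\eqref{eq:taylor} are algebraic and not all zero. Thus,~\eqref{eq:taylor} is the value at $\chi$ of a nonzero polynomial with algebraic coefficients. Since $\pi$ is transcendental, so is $\chi$, and this value is not zero.

Fix a unit vector $\theta\in\mathbb{R}^r$ not orthogonal to the gradient of $f(p^k)$ at $0$, and put $\gamma=\zeta\theta$ with $\zeta\in\mathbb{C}$. The force is holomorphic in $u$ as long as no squared bond length, regarded as a polynomial in $u$, vanishes. It is claimed that $(u^k,p^k)$ and $F(u^k)$ are holomorphic in $\zeta$ on an open set $\Omega_k\ni0$ with countable complement. For $k=0$, take $\Omega_0=\mathbb{C}$. If the claim holds for $k$, then $u^{k+1}$ is holomorphic on $\Omega_k$, and $\Omega_k$ is connected because its complement is countable. Each squared bond length at step $k+1$ equals one at $\zeta=0$, so its zeros are isolated. Only finitely many of these functions are distinct, and removing their zeros gives $\Omega_{k+1}$.

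On $\Omega_k$, the function $f(p^k)$ has a nonzero derivative at $0$, and hence countably many zeros. This proves the lemma for $r=1$. For $r>1$, almost every line through the origin contains only countably many exceptional points, and integration in polar coordinates completes the proof.
\end{proof}

\begin{lemma}\label{lem:front}
Let $v$ be one pattern~\eqref{eq:patterns} on $\ell_0$, and let $d(n)$ be the distance from $n$ to its support, periodic copies included. Then $(A^jv)_n=0$ for $j<d(n)$. Moreover, for $n\in\ell_0$ and integers $0<t<w$,
\begin{itemize}
\item[(i)] $\ee\cdot(A^{d(n)}v)_n\ne0$;
\item[(ii)] $d\bigl(n+t(\pm\frac12,\pm\frac{\sqrt3}{2})^T\bigr)\ge d(n)$ for all choices of signs;
\item[(iii)] $d\bigl(n\pm t(0,\sqrt3)^T\bigr)>d(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first statement holds because $A$ couples only neighbors.

(i) The excited particles nearest to $n$ lie on $\ell_0$. In case (a), this follows from~\eqref{eq:dist}, as all other copies are vertical translates of those on $\ell_0$. In case (b), all other copies are at least $L$ rows away, while $d(n)<L/2$. The shortest path between two sites of $\ell_0$ is unique and runs along $\ell_0$, and each of its bonds contributes the factor $\ee\ee^T$. Therefore, $\ee\cdot(A^{d(n)}v)_n$ is the sum of the pattern values at the nearest excited particles. Since $L$ is even, there are two such particles only halfway between consecutive copies of the traveling pattern, where the sum is $-2$.

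(ii), (iii) In (ii), the abscissa changes by $t/2$ and $|\eta|/\sqrt3=t/2$. By~\eqref{eq:dist}, the distance to any site of $\ell_0$ does not decrease. In (iii), the abscissa is unchanged, so that distance increases. In case (a), the shifted site is at least $t$ rows from every copy of $\ell_0$ in (ii), and at least two rows in (iii), so the same estimates apply to the vertical translates. In case (b), the other copies are more than $L/2>d(n)$ rows away.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}

There are countably many pairs $(f,k)$ in Lemma~\ref{lem:nonzero}, and the union of their exceptional sets is removed. Let $d_i$ be the distance function of $v^i$, and let $d=\min_id_i$. By induction in~\eqref{eq:verlet}, $u_m^k=0$ if $d(m)\ge k$, and $p_m^k=0$ if $d(m)>k$. Conversely, Lemmas~\ref{lem:nonzero} and~\ref{lem:front}(i) give
\begin{equation}\label{eq:moving}
\ee\cdot p_m^k\neq0\qquad\text{for all } m\in\ell_0\text{ with }d(m)\le k .
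\end{equation}
The initial state, including its periodic copies, is invariant under $\Mi_{\ell_0}$, and so are all later states. Hence $D(\ell_0)=0$, and the momenta on $\ell_0$ are parallel to $\ee$. Fix $n\in\R\cap\ell_0$ with $p_n^k\neq0$. Then $d(n)\le k$.

\emph{Oblique layers.} Let $\ell$ meet $\R$ and cross $\ell_0$ at $m$, so that $m\in\R_\ell$. If $d(m)\le k$, then $p_m^k$ is a nonzero multiple of $\ee$ by~\eqref{eq:moving}. It is not fixed by the reflection in $\ell$, and $D(\ell)>0$. If $d(m)>k$, then $t=|n-m|>0$. Every site of $\ell$ is at distance at least $t$ from $n$, so $t\le\operatorname{diam}\R<w$. The mirror image of $n$ is $n'=m+t(\pm\frac12,\pm\frac{\sqrt3}{2})^T$. Lemma~\ref{lem:front}(ii), applied to each $v^i$, gives $d(n')\ge d(m)>k$. Thus $p_{n'}^k=0\neq p_n^k$, and again $D(\ell)>0$.

\emph{Parallel layers.} If $\ell$ meets $\R$ and is $t>0$ rows from $\ell_0$, then $t<w$, and the mirror image of $n$ is $n'=n\pm t(0,\sqrt3)^T$. Choose $i$ with $j=d_i(n)\le k$, and let $f(p)=\ee\cdot(p_n-p_{n'})$. Lemma~\ref{lem:front}(i) and (iii) give $f(A^jv^i)\ne0$. Therefore $f(p^k)\neq0$, and $D(\ell)>0$.

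\emph{Wave type.} The stationary pattern is invariant under inversion in its midpoint. This invariance persists, which gives $\tilde D=0$. For the traveling pattern, let $c$ be any bond midpoint of $\ell_0$, $n'=2c-n$, and $f(p)=\ee\cdot(p_n+p_{n'})$. On $\ell_0$, $d=\max(\delta-1,0)$, where $\delta$ is the distance to the nearest copy of the central particle. Since $|n-n'|$ is odd and $L$ is even, $\delta(n)\ne\delta(n')$. If $d(n)\neq d(n')$, then for $j=\min(d(n),d(n'))\le k$ exactly one term of $f(A^jv)$ is nonzero. If $d(n)=d(n')$, then $\{\delta(n),\delta(n')\}=\{0,1\}$ and $f(v)=2-1\neq0$. In both cases $f(p^k)\ne0$, so $\tilde D>0$.

\emph{Phonons.} Each substep of~\eqref{eq:verlet} is a volume-preserving shear defined outside a null set. Hence every iterate has a density, and almost surely no $p_n^k$ is a multiple of a crystallographic vector. Any site of $\R\cap\ell$ then contributes positively to $D(\ell)$. \qed

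\section{Perturbed and thermalized lattices}\label{sec:thermal}

\subsection{Stability of directionality and type estimation}

Other waves, thermal noise and rounding errors destroy exact symmetry, so a quantitative margin is needed. In this section, the cell and the direction of $\ell_0$ are arbitrary.

Let $z=s+y$, where $s$ is the wave field and $y$ is any perturbation. Let $S\subset\ell_0$ be the core of one wave, and let $\V\supset S$ be a finite set such that $s=\Mi_{\ell_0}s$ on $\V_{\ell_0}$. Elsewhere, $s$ may contain other waves. Define
\[
a=\|s\|_S>0,\qquad \beta=\max_{\ell\ne\ell_0}\|s\|_{(\Mi_\ell S)\setminus\ell_0},\qquad \tilde a=\min_c\|s-\In_cs\|_S,
\]
where $\ell$ ranges over the layers meeting $\V$, and $c$ over the midpoints of the bonds of $\ell_0$ with an end in $\V$. The wave is called \emph{centered} if $s=\In_{c_0}s$ on $\V\cap\ell_0$ for the midpoint $c_0$ of some bond in $S$. Below, $\tilde D$ is computed with $\hat\ell=\ell_0$.

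\begin{proposition}\label{prop}
There are fields $g_\ell$ and $g_c$, independent of $y$ and $\R$, with $\|g_\ell\|\le\sqrt3$ and $\|g_c\|\le2$, such that for every $\R$ with $S\subset\R\subset\V$ and every layer $\ell\neq\ell_0$ meeting $\R$,
\[
D(\ell_0)\le\|y-\Mi_{\ell_0}y\|_{\V_{\ell_0}},\qquad D(\ell)\ge a-\beta+\langle g_\ell,y\rangle,\qquad \tilde D\ge\tilde a+\min_c\langle g_c,y\rangle .
\]
For a centered wave, $\tilde D\le\|y-\In_{c_0}y\|_{\V\cap\ell_0}$.
\end{proposition}

\begin{proof}
The upper bounds hold because $s$ cancels. Let $\phi$ equal $s/a$ on $S$ and zero elsewhere, and put $g_\ell=\phi-\Mi_\ell\phi$. By the Cauchy--Schwarz inequality,
\[
D(\ell)\ge\langle\phi,z-\Mi_\ell z\rangle=a-\langle\Mi_\ell\phi,s\rangle+\langle g_\ell,y\rangle .
\]
The set $\Mi_\ell S$ can meet $\ell_0$ only at the crossing site $m$ of $\ell$ and $\ell_0$. There $s_m$ is parallel to $\ell_0$, and the reflection turns it by $2\pi/3$, so this site contributes $-|s_m|^2/(2a)\le0$ to $\langle\Mi_\ell\phi,s\rangle$. The other sites contribute at most $\beta$. For the same reason, $\langle\Mi_\ell\phi,\phi\rangle\ge-1/2$, whence $\|g_\ell\|^2\le3$. For the lower bound on $\tilde D$, take a unit field $\phi_c$ supported on $S$ with $\langle\phi_c,s-\In_cs\rangle=\|s-\In_cs\|_S$, and put $g_c=\phi_c-\In_c\phi_c$.
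\end{proof}

For an isolated mirror-symmetric wave, the set $(\Mi_\ell S)\setminus\ell_0$ is disjoint from its image under $\Mi_{\ell_0}$, so $2\beta^2\le\|s\|^2-a^2$. The margin $a-\beta$ is therefore positive as soon as the core carries \emph{more than one third} of $\|s\|^2$, whatever the profile and phase of the wave.

The fraction $1/3$ is optimal, and no estimator based on energy densities has this property. Indeed, let $u=0$, $p_{\bb}=\bb$ for the six neighbors of the origin, $p_0=\kappa\bb_0$ for one of the vectors $\bb$, and $p_n=0$ otherwise. This state is symmetric about the layer through $0$ and $\bb_0$, which carries the fraction $(\kappa^2+2)/(\kappa^2+6)$. For $\kappa=0$, the three directions are equivalent. For $\kappa\ne0$, Step 3 finds the correct one on any region containing these seven particles. However, the values $E_n$ do not depend on $\bb_0$, so the estimator of~\cite{kb} fails for at least two of the three directions.

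\subsection{Error bounds at a given temperature}

Under $\mu_T$, the momentum components are independent $\mathcal{N}(0,T)$ variables, regardless of the nonlinearity. This gives explicit bounds for the \emph{momentum version} of Algorithm~\ref{alg}, in which $\omega=0$ and $E_m$ is replaced by $|p_m|^2/2$. The cell is assumed large enough that no window, and no union of $\V_{\ell_0}$ with one of its images under the above involutions, contains two copies of one particle.

\begin{theorem}\label{th:finite}
Let $p=s+y$, with $s$ as above and $y$ the momenta of a thermalized lattice. Let $M_d=|B_{N_d}(0)|$ and $t,t_1>0$. Outside an event of probability at most $Ne^{-t_1^2/2}+6|\V|e^{-t^2/2}$, the following holds.
\begin{itemize}
\item[(i)] Every $n$ with $\|s\|_{B_{N_d}(n)}\ge\sqrt{2h}+t_1\sqrt T$ belongs to $\mathcal{G}$, and no $n$ with $\|s\|_{B_{N_d}(n)}<\sqrt{2h}-(\sqrt{2M_d}+t_1)\sqrt T$ does.
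\item[(ii)] For every $\R$ with $S\subset\R\subset\V$ and every $\ell\ne\ell_0$ meeting $\R$,
\[
D(\ell_0)\le2\sqrt T\bigl(\sqrt{|\V_{\ell_0}|}+t\bigr),\qquad D(\ell)\ge a-\beta-t\sqrt{3T},\qquad\tilde D\ge\tilde a-2t\sqrt T .
\]
For a centered wave, also $\tilde D\le2\sqrt T\bigl(\sqrt{|\V\cap\ell_0|}+t\bigr)$.
\end{itemize}
\end{theorem}

\begin{proof}
The Gaussian concentration inequality~\cite[Theorem~5.6]{blm} states that a $C$-Lipschitz function of $y$ exceeds its mean by more than $Ct\sqrt T$ with probability at most $e^{-t^2/2}$. For (i), it is applied once per window. For windows of the first kind, it is applied to minus the component of $y$ along the restriction of $s$ to the window. For those of the second kind, it is applied to $\|y\|_{B_{N_d}(n)}$, whose mean is at most $\sqrt{2M_dT}$.

For (ii), let $\mathsf{G}$ be a reflection or an inversion. Each $|y_n-(\mathsf{G}y)_n|^2$ has mean $4T$, also when $n$ lies on the mirror. Hence $\|y-\mathsf{G}y\|_{\mathcal{A}}$ is $2$-Lipschitz with mean at most $2\sqrt{T|\mathcal{A}|}$. The inequality is applied to the two norms in Proposition~\ref{prop}, to fewer than $3|\V|$ functions $-\langle g_\ell,y\rangle$, and to at most $2|\V|$ functions $-\langle g_c,y\rangle$. A union bound completes the proof.
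\end{proof}

As an example, consider the $64\times32$ lattice at $T=5\cdot10^{-4}$. In the harmonic approximation, this is about the temperature of the phonon data of~\cite{kb}, whose mean energy per particle is $(1+16\pi^2/9+216\varepsilon)\cdot10^{-4}/3\approx2T$. Let either pattern~\eqref{eq:patterns} be added, with any position, any direction and $|\gamma|\ge0.36$, the amplitude of the weak DBs in~\cite{kb}. Take
\[
N_d=1,\quad h=0.05,\quad\sigma_1=0.43,\quad\sigma_2=0.36,\quad t_1=10,\quad t=5.5 .
\]
Let $S$ be the set of excited particles, and let $\V=\V_{\ell_0}$ be $S$ with its neighbors. Then $|\V|\le16$, $|\V\cap\ell_0|\le6$, $a\ge\sqrt6|\gamma|$ and $\beta=0$. For the traveling pattern, $\tilde a\ge\sqrt3|\gamma|$, because $s_n+s_{2c-n}$ has length at least $|\gamma|$ at each of the three sites of $S$.

Since $(\sqrt{14}+10)\sqrt T<0.308<\sqrt{2h}$ and $\sqrt{2h}+10\sqrt T<0.54<\sqrt5|\gamma|$, part (i) gives exactly one region per cell, and $S\subset\R\subset\V$. Part (ii) gives $D(\ell_0)<0.425$ and $D(\ell)>0.66$. It also gives $\tilde D<0.356$ for the stationary pattern and $\tilde D>0.377$ for the traveling one. Thus, on this snapshot, the probability of any error in the region, layer, direction or type, including a false detection anywhere in the lattice, is below $3\cdot10^{-5}$.

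\subsection{Thermalized dynamics and the optimal detection threshold}

The original version of Algorithm~\ref{alg} is now considered in the limit $T\to0$, along cells whose shortest period tends to infinity, with
\begin{equation}\label{eq:limit}
T\ln N\to E_*\in[0,\infty).
\end{equation}
For $E_*>0$, this is not a small perturbation of the cold lattice, since even the largest kinetic energy of a single particle tends to $E_*$. The following bound is proved in Appendix~\ref{ap}.

\begin{lemma}\label{lem:ldp}
For every integer $R\ge0$, $E>0$ and $\theta\in(0,1)$, there are $T_0,L_0>0$ such that
\[
\mu_T\Bigl(\sum_{m\in B_R(n)}E_m\ge E\Bigr)\le e^{-\theta E/T}
\]
for all $n$, all $T\le T_0$ and all cells with shortest period at least $L_0$.
\end{lemma}

On $\mathcal{C}$, the potential $U$ vanishes only at its nondegenerate minimum $0$, so $|u|^2\le\mathrm{const}\cdot U(u)$ there. By Lemma~\ref{lem:ldp}, the thermal state therefore tends to zero in probability on every fixed finite set. Also, for some constant $C_0$,
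\begin{equation}\label{eq:bond}
W(|\bb+u'-u|)\le C_0\bigl(U(u')+|u|^2\bigr)\qquad\text{for } u'\in\mathcal{C},\ |u|\le1/4 .
\end{equation}
Indeed, $\bb\cdot u'\ge-1/2$, so $r=|\bb+u'-u|\ge1/4$. In this range $W(r)\le\mathrm{const}\cdot(r-1)^2$, and $|r-1|\le|u|+|u'|$.

To account for the numerical energy error, let $\Gamma_K(E)$ be the supremum of $H$ over the steps $0,\dots,K$ of all finitely supported trajectories with initial energy at most $E$. It is set to $\infty$ if one of them is undefined. Clearly, $\Gamma_0(E)=E$. Moreover, $\Gamma_K(E)=E+O(\tau^2)$ as $\tau\to0$ with $K\tau$ bounded. This is the usual second-order convergence of~\eqref{eq:verlet}. It is uniform because exact solutions of energy at most $E$ have $p$ and $F(u)$ bounded in $\ell^2$ and bond lengths bounded below, and $F$ has bounded derivatives on $\ell^2$ near such states.

\begin{theorem}\label{th:dyn}
Let $x^0,\dots,x^K$ be a finitely supported trajectory of~\eqref{eq:verlet} on the infinite lattice. Let $h>\Gamma_K(E')$ for some $E'>E_*$, and let $h$ differ from all window energies $Q_n$ of this trajectory. Let $x^0$ be added to a thermalized lattice, and let the sum evolve by~\eqref{eq:verlet}. In the limit~\eqref{eq:limit}, with probability tending to one, Algorithm~\ref{alg} finds exactly the regions of $x^k$, up to periodic copies, at every step $k\le K$. All their symmetry defects converge in probability to those of $x^k$.
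\end{theorem}

\begin{proof}
Let $R=N_d+2K+1$. Up to step $K$, the value $Q_n$ depends only on the initial data in $B_R(n)$. Choose $E''\in(E_*,E')$, $\theta<1$ with $\theta E''>E_*$, and an integer $J$ with $6C_0E''/J\le E'-E''$. By Lemma~\ref{lem:ldp}, with probability at least $1-Ne^{-\theta E''/T}\to1$, the thermal state has energy below $E''$ in every hexagon of radius $R+J$.

On this event, let $B_R(n)$ miss the support of $x^0$ and its copies. One of the $J$ rings $B_j(n)\setminus B_{j-1}(n)$, $R<j\le R+J$, has thermal on-site energy at most $E''/J$. Keep the thermal state in $B_j(n)$ and set it to zero elsewhere. By~\eqref{eq:bond}, the resulting finitely supported state has energy at most $E''+6C_0E''/J\le E'$. It agrees with the actual initial data on $B_R(n)$. Hence $Q_n$ is defined and $Q_n\le\Gamma_K(E')<h$ at all steps, so $n\notin\mathcal{G}$, as for $x^k$.

Up to periods, the remaining sites form a fixed finite set. Their window energies, and the defects of all regions formed from them, depend on finitely many thermal variables and are continuous where these variables vanish. These variables tend to zero in probability. Since no limiting window energy equals $h$, both claims follow.
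\end{proof}

Only finitely many defects occur in Theorem~\ref{th:dyn}. Consequently, for all sufficiently small fixed $\sigma_1,\sigma_2>0$, the correct labels given by Theorem~\ref{th:exact} in case (c) persist in the thermalized dynamics with probability tending to one, for any direction and any cell shape. The last result shows that the energy $E_*$ cannot be lowered.

\begin{theorem}\label{th:sharp}
Let $x$ be a finitely supported state with displacements in the interior of $\mathcal{C}$. Let its translate $x_\nu$ to a uniformly random site $\nu$ of the cell be added to an independent thermalized lattice. Distances are taken modulo periods. In the limit~\eqref{eq:limit}, the following holds.
\begin{itemize}
\item[(i)] If $H(x)>E_*$, then, for suitable $N_d$ and $h$, the set $\mathcal{G}$ is nonempty and lies within a fixed distance of $\nu$ with probability tending to one.
\item[(ii)] If $H(x)<E_*$, then, for every fixed $R$, any estimator $\hat\nu$ lies in $B_R(\nu)$ with probability tending to zero. This holds even if it knows $x$ and $T$ and uses the entire subsequent trajectory.
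\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose $N_d$ so that one window contains the support of $x$ and its neighbors. This window has energy $H(x)$. Choose $h\in(E_*,H(x))$ different from all window energies of $x$, and apply Theorem~\ref{th:dyn} with $K=0$.

(ii) A standard change of measure is used. The trajectory is a function of the initial state, and, after conditioning on any independent randomness, so is $\hat\nu$. Let $O_\nu$ be the set of states for which $\hat\nu\in B_R(\nu)$. Then $\sum_\nu\mu_T(O_\nu)\le|B_R(0)|$. Fix $E'\in(H(x),E_*)$. Let $\mathcal{Y}_\nu$ be the set of thermal states $y$ such that $y+x_\nu$ has all displacements in $\mathcal{C}$ and $H(y+x_\nu)-H(y)\le E'$. These conditions involve a fixed number of thermal variables and hold when those are small. Thus $\mu_T(\mathcal{Y}_\nu)$, which does not depend on $\nu$, tends to one. The shift by $x_\nu$ preserves Lebesgue measure, so
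\[
\mu_T\{y\in\mathcal{Y}_\nu:\ y+x_\nu\in O_\nu\}\le e^{E'/T}\mu_T(O_\nu).
\]
Averaging over $\nu$ bounds the success probability by $o(1)+|B_R(0)|e^{E'/T}/N$, which tends to zero.
\end{proof}

\section{Conclusions}\label{sec:concl}

A local, single-snapshot algorithm without training was proposed for the hexagonal lattice model of~\cite{kb}. In Section~\ref{sec:exact}, the empirical directionality accuracy above $0.99$ was improved to a proved accuracy of one, for almost every amplitude and at all time steps. The main layer is also recovered, and phonons, stationary DBs and traveling DBs are separated. In Section~\ref{sec:thermal}, the direction estimate was shown to be stable whenever the core of a mirror-symmetric wave carries more than one third of its squared norm. Explicit thermal error bounds were derived, and the algorithm was shown to attain the optimal localization threshold $T\ln N$.

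The results have the following limits. No simulations were performed, and it is not proved that an excited DB stays localized: Theorem~\ref{th:exact} applies whenever an admissible region is present. That theorem assumes exact arithmetic, does not certify any individual value of $\gamma$, and does not cover oblique layers in the rectangular cell. In these situations, the margin of Proposition~\ref{prop} has to be used. The type test recognizes the bond-centered stationary DBs generated by~\eqref{eq:patterns}, and would need to be modified for site-centered ones. The explicit bounds of Theorem~\ref{th:finite} use only momenta, and so they become weak near the turning points of the oscillation. Theorems~\ref{th:dyn} and~\ref{th:sharp} hold at every phase, but they are asymptotic, and $\Gamma_K$ was not evaluated for $\tau=0.01$. Explicit thermal bounds valid at every phase and a numerical comparison with~\cite{kb} remain to be obtained.

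\appendix

\section{Thermal fluctuations of the local energy}\label{ap}

Lemma~\ref{lem:ldp} is proved by finding a ring of particles with relatively little energy and conditioning on it. Write $B_j=B_j(n)$. Let $G_j$ be the sum of the kinetic and on-site energies in $B_j$ and of the full energies of all bonds with an end in $B_j$. Let $Y_j$ be the on-site energy of the ring $B_{j+1}\setminus B_j$. Then $H-G_j$ and $Y_j$ do not depend on the variables in $B_j$. Since all energy terms are nonnegative and $U\le4/3$,
\[
G_R\ge\sum_{m\in B_R}E_m,\qquad G_{j+1}\ge G_j+Y_j,\qquad Y_j\le8(j+1).
\]
Choose $\varrho>0$ such that $\theta'=1-(6C_0+1)\varrho>\theta$. Then choose $J\ge R$ with $\varrho(1+\varrho)^{J-R}E>8(J+1)$, and $L_0$ so large that $B_{J+2}$ contains no two copies of one particle.

If $G_R\ge E$ and $Y_j>\varrho G_j$ for all $R\le j\le J$, then $Y_J>\varrho(1+\varrho)^{J-R}E>8(J+1)$, which is impossible. Thus, the event in the lemma is contained in the union of the events
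\[
\mathcal{A}_j=\{G_j\ge E,\ Y_j\le\varrho G_j\},\qquad R\le j\le J .
\]

Fix $j$, put $M=|B_j|$, and condition on all variables outside $B_j$. The conditional density on $(\mathcal{C}\times\mathbb{R}^2)^M$ is $e^{-G_j/T}/Z$. Let $\sqrt T\le1/4$. The set where $|u_m|,|p_m|\le\sqrt T$ for all $m\in B_j$ has volume $(\pi T)^{2M}$. On this set,~\eqref{eq:bond} and $U(u)\le\mathrm{const}\cdot|u|^2$ give $G_j\le C_1MT+6C_0Y_j$ for some constant $C_1$. Hence
\[
Z\ge(\pi T)^{2M}e^{-C_1M}e^{-6C_0Y_j/T}.
\]
On $\mathcal{A}_j$,
\[
G_j-6C_0Y_j\ge(\theta'+\varrho)G_j\ge\theta'E+\frac\varrho2\sum_{m\in B_j}|p_m|^2 .
\]
Integration over the variables in $B_j$ bounds the conditional probability of $\mathcal{A}_j$ by
\[
\frac{e^{C_1M}}{(\pi T)^{2M}}\Bigl(\frac{2\pi T|\mathcal{C}|}{\varrho}\Bigr)^Me^{-\theta'E/T},
\]
where $|\mathcal{C}|$ is the area of $\mathcal{C}$. This bound depends neither on the conditioning nor on the cell. The numbers $J$ and $M\le|B_J|$ do not depend on $T$, and $\theta'>\theta$. Therefore, the sum of these bounds over $j$ is at most $e^{-\theta E/T}$ for all sufficiently small $T$. \qed

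\end{document}
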